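\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{The robust recoverable spanning tree problem with budgeted interval costs has approximation threshold two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hradovich, Kasperski and Zieli\'nski proved that the robust recoverable spanning tree problem is polynomially solvable when all $m$ second stage costs may vary in their intervals at once. This paper treats every budget $l\in\{0,\dots,m\}$ on the number of costs that may deviate. A polynomial algorithm is given whose solution costs at most $(1+\epsilon)\OPT$ plus the cost of $\min\{k,2l,2(m-l)\}$ edges of a minimum spanning tree under one scenario, where $k$ is the recovery parameter. It is exact for $l\in\{0,m\}$ and has ratio $2+\epsilon$ for all $l$. For each fixed $l\geq 1$, ratio $2$ is attained in strongly polynomial time, and every smaller ratio is NP-hard. Exact solution is NP-hard throughout the range $0<l<m$. The algorithms extend to matroid bases.
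\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices and $m$ edges, parallel edges being allowed, and let $\Phi$ be the family of its spanning trees. In the \emph{robust recoverable model}~\cite{B11,LLMS09} a tree $X$ is bought at known costs $C_e\geq 0$. The second stage costs then become known, and $X$ is turned into a tree from $\Phi^k_X=\{Y\in\Phi: |Y\setminus X|\leq k\}$, where $k\in\{0,\dots,n-1\}$. The second stage cost of $e$ lies in $[c_e,c_e+d_e]$, where $c_e,d_e\geq 0$. In the scenario set $\mathcal{U}^l$ of Bertsimas and Sim~\cite{BS03}, at most $l$ of these costs exceed their nominal values $c_e$. We call $l$ the \emph{budget}.

In a worst case every deviating cost is at its upper bound. We therefore identify a \emph{scenario} with a set $S\subseteq E$, $|S|\leq l$, and put $c^S_e=c_e+d_e$ for $e\in S$ and $c^S_e=c_e$ otherwise. With the notation $v(B)=\sum_{e\in B}v_e$, the \emph{robust recoverable spanning tree} problem is
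\[
\textsc{RR ST}:\quad \OPT=\min_{X\in\Phi}F(X),\qquad
F(X)=C(X)+\max_{|S|\leq l}\ \min_{Y\in\Phi^k_X}c^S(Y).
\]

The case $l=m$ is that of ordinary interval costs, and it is equivalent to the case $l=0$ with the costs $c_e+d_e$. B\"using~\cite{B11} solved it for constant $k$. Hradovich, Kasperski and Zieli\'nski~\cite{HKZ17a} solved it for all $k$ and all matroids by iterative relaxation, and later gave a strongly polynomial algorithm for trees~\cite{HKZ17b}. Lendl, Peis and Timmermans~\cite{LPT22} reduced this case to weighted matroid intersection, and Iwamasa and Takazawa~\cite{IT22} extended it to valuated matroids.

Less is known for $0<l<m$. The case $k=0$ is polynomially solvable~\cite{BS03}. When $l$ is part of the input, even computing $F(X)$ is NP-hard~\cite{NO13}, and the problem is NP-hard for partition and uniform matroids~\cite{GLW22}. The closest positive results are the approximation algorithms in~\cite{HKZ17b}, whose ratios depend on the costs. For example, the ratio is $1/\alpha$ if $c_e\geq\alpha(c_e+d_e)$ for all $e$, which is unbounded in general.

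In this paper we extend the theorem of~\cite{HKZ17a} to the whole range of budgets. Let $\tp_j(v,B)=\max\{v(D):D\subseteq B,\ |D|\leq j\}$, let $T_S$ be a minimum spanning tree for $c^S$, and define
\[
A_j=\max_{|S|\leq l}\tp_j(c^S,T_S).
\]
Clearly $0=A_0\leq A_1\leq A_2\leq\dots\leq\OPT$. For every fixed $\epsilon>0$, with $k$ and $l$ in the input, we find in polynomial time a tree $X$ such that
\begin{equation}
F(X)\leq(1+\epsilon)\OPT+A_{\min\{k,\,2l,\,2(m-l)\}}\leq(2+\epsilon)\OPT,
\label{main}
\end{equation}
and $X$ is optimal when $l\in\{0,m\}$ (Section~\ref{sarb}). For fixed $l$ we obtain ratio exactly $2$ (Section~\ref{sfix}).

Section~\ref{shard} gives the lower bounds, assuming $\mathrm{P}\neq\mathrm{NP}$. No ratio below $2$ is possible for any fixed $l\geq1$. The $\epsilon$ in the first inequality of~(\ref{main}) cannot be removed, and the number of extra edges must be linear in $l$. Exact solvability does not extend to any other budget, not even to $l=m-1$. Matroids are treated in Section~\ref{smat}.

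\section{Robust recoverable spanning tree problem with a fixed budget}
\label{sfix}

Throughout the paper we put
\[
r=n-1,\qquad L=r-k,\qquad h=\min\{k,l\},\qquad p=\min\{k,2l\}.
\]
Thus $Y\in\Phi^k_X$ if and only if $Y\in\Phi$ and $|X\cap Y|\geq L$. We use two standard properties of forests. A forest can be augmented by an edge of any larger forest. Also, the $j$th cheapest edge of a minimum spanning tree costs no more than the $j$th cheapest edge of any spanning tree, so
\begin{equation}
\tp_j(c^S,T_S)\leq\tp_j(c^S,Y)\quad\text{for all }Y\in\Phi\text{ and all }j.
\label{gale}
\end{equation}

We begin with a relaxation, valid for every $l$, in which most of the recovery is decided in advance. A \emph{plan} is a triple $(X,Z,W)$ such that
\[
X\in\Phi,\qquad Z\subseteq X,\qquad |Z|=L+h,\qquad W\subseteq E\setminus Z,\qquad Z\cup W\in\Phi .
\]
The set $Z$ holds the edges to be kept together with $h$ spare ones, and $W$ holds the edges to be added. In a \emph{plan with defect $g$} we retain the first three conditions, but only require of $W\subseteq E$ that $Z\cup W$ contains a forest with at least $r-g$ edges. In both cases we define
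\[
\sigma(Z)=\max_{|S|\leq l}\big(c^S(Z)-\tp_h(c^S,Z)\big),\qquad
\Psi(X,Z,W)=C(X)+c(W)+\sigma(Z).
\]
So $\sigma(Z)$ is the worst case cost of the $L$ cheapest edges of $Z$. A different lower bound that replaces the recovery by a selection problem appears in~\cite{HKZ19}.

\begin{lem}
\label{lup}
Every plan $(X,Z,W)$ with defect $g$ satisfies $F(X)\leq\Psi(X,Z,W)+A_{\min\{k,2l+g\}}$.
\end{lem}
\begin{proof}
Fix a scenario $S$, and let $Z'$ consist of the $L$ cheapest edges of $Z$ under $c^S$. The set $Z'\cup(W\setminus S)$ misses at most $h+l\leq 2l$ edges of $Z\cup W$. Extend $Z'$ to a maximal forest $I$ in this set. Then $|I|\geq\max\{L,r-2l-g\}$ and $c^S(I)\leq\sigma(Z)+c(W)$. Adding at most $\min\{k,2l+g\}$ edges of $T_S$ turns $I$ into a spanning tree. This tree contains $Z'$, so it belongs to $\Phi^k_X$.
\end{proof}

From now on $X^*$ is an optimal solution of RR~ST. Let $Y^*$ minimize the nominal cost $c(Y)$ over the spanning trees with $|X^*\cap Y|\geq L+h$. Choose $Z^*\subseteq X^*\cap Y^*$ with $|Z^*|=L+h$, and put $W^*=Y^*\setminus Z^*$. Then $(X^*,Z^*,W^*)$ is a plan.

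\begin{lem}
\label{llow}
$\Psi(X^*,Z^*,W^*)\leq\OPT$.
\end{lem}
\begin{proof}
Fix a scenario $S$, a tree $Y\in\Phi^k_{X^*}$ and a set $Z\subseteq X^*\cap Y$ with $|Z|=L$. It suffices to find $D\subseteq Z^*$ with $|D|=h$ and $c(W^*)+c^S(Z^*\setminus D)\leq c^S(Y)$.

If $h=k$, then $Z^*=X^*$ and $W^*=\emptyset$, and we take $D=X^*\setminus Z$. Otherwise $h=l$. Since $|Z^*\setminus Z|\geq l\geq|S|$, there is a set $D\subseteq Z^*\setminus Z$ of $l$ edges that contains $S\cap(Z^*\setminus Z)$. Complete the forest $Z\cup D\subseteq X^*$ to a spanning tree by edges of $Y$. This tree has at least $L+h$ edges of $X^*$, so $c(Y^*)\leq c(Y)+c(D)$. Hence
\[
c(W^*)+c^S(Z^*\setminus D)=c(Y^*)-c(D)+d\big(S\cap(Z^*\setminus D)\big)\leq c(Y)+d(S\cap Z)\leq c^S(Y).\qedhere
\]
\end{proof}

Plans are the common bases of two matroids. This is a variant of the reduction in~\cite{LPT22}, and a similar encoding by three copies is used in~\cite{TS26}. Let $N$ contain copies $e^X,e^Z,e^W$ of each $e\in E$. A basis of the matroid $M_1$ on $N$ consists of one of $e^X,e^Z$ for each edge $e$ of some spanning tree, together with any $k-h$ of the $W$-copies. Thus $M_1$ is the direct sum of a graphic and a uniform matroid. The matroid $M_2$ is defined in the same way, with the $X$-copies and $W$-copies interchanged. A basis $B$ of $M_1$ defines the triple
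\begin{equation}
X=\{e: e^X\in B\text{ or }e^Z\in B\},\qquad Z=\{e:e^Z\in B\},\qquad W=\{e:e^W\in B\},
\label{triple}
\end{equation}
and this is a bijection between the common bases of $M_1,M_2$ and the plans. A weighted matroid intersection algorithm~\cite[Chapter~41]{S03} therefore gives the following.

\begin{obs}
\label{omi}
Given $E_1\subseteq E_2\subseteq E$, one can minimize $C(X)+c(Z)+c(W)$ over the plans with $E_1\subseteq Z\subseteq E_2$, or find that there is no such plan, in strongly polynomial time.
\end{obs}

It remains to control the nonlinear term $\sigma(Z)-c(Z)$. Algorithm~\ref{afix} does so by guessing a few edges of $Z^*$. It has a parameter $\epsilon\in(0,1]$.

\begin{algorithm}
\begin{small}
$\kappa\leftarrow 5l+\lceil l/\epsilon\rceil$\;
\ForEach{disjoint $Q,P\subseteq E$ with $|Q|=\min\{\kappa,L+h\}$ and $|P|=\min\{l,L+h-|Q|\}$}{
$E_1\leftarrow Q\cup P$,\quad $E_2\leftarrow E_1\cup\{e\in E: d_e\leq d_f\text{ for all }f\in P\}$\;
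record a plan with $E_1\subseteq Z\subseteq E_2$ that minimizes $C(X)+c(Z)+c(W)$, if there is one\;
}
\Return{the tree $X$ of a recorded plan with the smallest $\Psi$}
\caption{RR~ST with a fixed budget}
\label{afix}
\end{small}
\end{algorithm}

The next lemma will let us pay for the error of the guess out of the difference $\OPT-A_p$. This is what yields ratio $2$ rather than $2+\epsilon$.

\begin{lem}
\label{lslack}
There is a set $D\subseteq Y^*$ with $|D|\leq 5l$ and $c(Y^*\setminus D)\leq\OPT-A_p$.
\end{lem}
\begin{proof}
Let the scenario $S$ attain $A_p$, and let $Y\in\Phi^k_{X^*}$ satisfy $c^S(Y)\leq\OPT$. Delete from $Y$ its $p$ most expensive edges under $c^S$. By~(\ref{gale}), the remaining forest $I$ has $c(I)\leq c^S(I)\leq\OPT-A_p$.

We have $|I\cap X^*|\geq L-p$. Add at most $h+p$ edges of $Z^*$ to $I\cap X^*$ to get at least $L+h$ edges of $X^*$. Extend this forest by edges of $I$ until it has at least $|I|=r-p$ edges, and complete it to a spanning tree by at most $p$ edges of $Y^*$. The tree lies in $I\cup D$ for some $D\subseteq Y^*$ with $|D|\leq h+2p\leq5l$. The choice of $Y^*$ gives $c(Y^*)\leq c(I)+c(D)$.
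\end{proof}

\begin{thm}
\label{tfix}
Algorithm~\ref{afix} performs $m^{O(1+l/\epsilon)}$ operations and returns a tree $X$ with
\[
F(X)\leq\OPT+A_p+\epsilon(\OPT-A_p).
\]
With $\epsilon=1$ it is a strongly polynomial $2$-approximation algorithm for every fixed $l$. For $l=0$ the tree $X$ is optimal.
\end{thm}
\begin{proof}
There are at most $m^{\kappa+l}$ iterations, and $\Psi$ can be evaluated by listing the scenarios. Observation~\ref{omi} now gives the running time. If $l=0$, then $\sigma(Z)=c(Z)$ and the only iteration minimizes $\Psi$ over all plans, so $F(X)\leq\OPT$ by Lemmas~\ref{lup} and~\ref{llow}.

Let $l\geq1$. Consider the iteration in which $Q$ holds the edges of $Z^*$ with the largest $c_e$, and $P$ holds the edges of $Z^*\setminus Q$ with the largest $d_e$. The plan $(X^*,Z^*,W^*)$ is feasible in this iteration, so the recorded plan satisfies
\begin{equation}
C(X)+c(Z)+c(W)\leq C(X^*)+c(Z^*)+c(W^*).
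\label{lin}
\end{equation}
By Lemma~\ref{lup}, it suffices to prove $\Psi(X,Z,W)\leq\OPT+\epsilon(\OPT-A_p)$. If $Q\cup P=Z^*$, then $Z=Z^*$, and this follows from~(\ref{lin}) and Lemma~\ref{llow}. So assume $Q\cup P\neq Z^*$. Then $|Q|=\kappa$ and $|P|=l$. Put $\gamma=\min_{e\in Q}c_e$, and note that
\[
\sigma(Z)-c(Z)=\max_{S\subseteq Z,\,|S|\leq l}\ \ \min_{D\subseteq Z,\,|D|=h}\big(d(S\setminus D)-c(D)\big).
\]

Fix $S\subseteq Z$ with $|S|\leq l$. There is a bijection $\psi:Z\to Z^*$ that is the identity on $Q\cup(S\cap P)$ and maps $S\setminus(Q\cup P)$ into $P\setminus S$. Since $Z\subseteq E_2$, we have $d_e\leq d_{\psi(e)}$ for all $e\in S$. Let $D^*$ attain the inner minimum for $Z^*$ and $\psi(S)$, and put $D=\psi^{-1}(D^*)$. Then
\[
d(S\setminus D)\leq d(\psi(S)\setminus D^*),\qquad c(D)\geq c(D^*\cap Q)\geq c(D^*)-l\gamma .
\]
Hence $\sigma(Z)-c(Z)\leq\sigma(Z^*)-c(Z^*)+l\gamma$. With~(\ref{lin}) and Lemma~\ref{llow} this gives $\Psi(X,Z,W)\leq\OPT+l\gamma$. Finally, $Q\subseteq Y^*$, so Lemma~\ref{lslack} yields $(\kappa-5l)\gamma\leq\OPT-A_p$. Thus $l\gamma\leq\epsilon(\OPT-A_p)$.
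\end{proof}

\section{Robust recoverable spanning tree problem with an arbitrary budget}
\label{sarb}

We first dispose of the budgets close to $m$.

\begin{lem}
\label{ltop}
If $2(m-l)\leq r$, then a tree $X$ with $F(X)\leq\OPT+A_{m-l}$ can be found in strongly polynomial time.
\end{lem}
\begin{proof}
Let $X$ be optimal for the single second stage cost vector $\overline{c}=c+d$; it is found by Theorem~\ref{tfix} with budget $0$. Let $D$ consist of the $m-l$ edges with the smallest $\overline{c}_e$, and put $S=E\setminus D$. Every tree $Y$ has $\overline{c}(Y)\leq c^S(Y)+\overline{c}(D)$, so
\[
F(X)\leq C(X)+\min_{Y\in\Phi^k_X}\overline{c}(Y)\leq C(X^*)+\min_{Y\in\Phi^k_{X^*}}\overline{c}(Y)\leq\OPT+\overline{c}(D).
\]
The tree $T_S$ has at least $r-|D|\geq|D|$ edges in $S$, and each of them costs at least $\overline{c}_e$ for every $e\in D$. Hence $\overline{c}(D)\leq A_{m-l}$.
\end{proof}

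For the other large budgets we round a linear program. The matroid $M_1$ and the size of $Z$ must be respected exactly, but Lemma~\ref{lup} allows us to violate $M_2$ on $o(l)$ elements. The rounding uses iterative relaxation~\cite{LRS11} and a count of fractional variables as in~\cite{GRSZ14}. It also uses the idea of patching along alternating paths, known from budgeted matching and matroid intersection~\cite{BBGS11,CVZ11,GRSZ14}.

We recall some standard facts (see~\cite[Chapters~40, 41 and~45]{S03} and~\cite{GLS88}). The base polytope of a matroid $M$ on $N$ with rank function $r_M$ is
\[
\mathcal{P}(M)=\{x\in\Rset^N_{\geq0}: x(U)\leq r_M(U)\text{ for all }U\subseteq N,\ x(N)=r_M(N)\}.
\]
The intersection of two base polytopes has integral vertices. If explicit linear constraints are added to it, an optimal vertex can still be found in polynomial time.

For $x\in\mathcal{P}(M)$, a set $U$ is \emph{tight} if $x(U)=r_M(U)$. Tight sets are closed under union and intersection, and any chain of them can be extended in polynomial time to a maximal chain $\emptyset=U_0\subset U_1\subset\dots\subset N$. We call the sets $U_j\setminus U_{j-1}$ the \emph{cells} of $M$ at $x$, and associate with each of them the minor $(M|U_j)/U_{j-1}$. They have the following properties.
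\begin{itemize}
\item Every tight set $U$ is a union of cells, since otherwise some $U_{j-1}\cup(U\cap U_j)$ would extend the chain.
\item The restriction of $x$ to a cell lies in the base polytope of its minor. A union of bases of all the minors is a basis of $M$.
\item An element with $x_u\in\{0,1\}$ forms a cell by itself. Each other cell has an integer sum, so it consists of at least two fractional elements. In a cell of size two the sum is $1$, and either element is a basis of the minor.
\end{itemize}

\begin{lem}
\label{lround}
Let $M_1,M_2$ be matroids on $N$, and let $N_0,\dots,N_q\subseteq N$ be disjoint, where $N_0$ is the ground set of a direct summand of $M_2$. Put $N_+=N_1\cup\dots\cup N_q$. Let $b,a^1,\dots,a^J\in\Qset^N$, where $a^i$ vanishes outside $N_+$ and varies by at most $\omega_i$ on each of $N_1,\dots,N_q$. Let $x\in\mathcal{P}(M_1)\cap\mathcal{P}(M_2)$ be rational, with all $x(N_j)$ integer and $x(N_+)\leq\mu$, where $\mu\geq1$. Then one can find in polynomial time a basis $B$ of $M_1$ such that
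\begin{itemize}
\item[(i)] $b(B)\leq b\cdot x$, and $|B\cap N_j|=x(N_j)$ for $j=0,\dots,q$;
\item[(ii)] $a^i(B)\leq a^i\cdot x+2(q+i)\omega_i$ for $i=1,\dots,J$;
\item[(iii)] $B$ becomes independent in $M_2$ after deleting at most $44(q+J+1)\sqrt{\mu}$ elements.
\end{itemize}
\end{lem}
\begin{proof}
Put $K=q+J+1$ and consider the $K$ equations
\begin{equation}
y(N_j)=x(N_j)\quad(j=0,\dots,q),\qquad a^i\cdot y=a^i\cdot x\quad(i=1,\dots,J).
\label{eqs}
\end{equation}

\emph{Step 1: paths and cycles.} Replace $x$ by a vertex that minimizes $b\cdot y$ over the points of $\mathcal{P}(M_1)\cap\mathcal{P}(M_2)$ satisfying~(\ref{eqs}). Let $H$ be the set of its fractional elements. Form the cells of both matroids at $x$, using for $M_2$ a chain through the tight set $N_0$. Let $f_1$ and $f_2$ be the numbers of cells of $M_1$ and $M_2$ inside $H$. As $x$ is a vertex, $|H|\leq f_1+f_2+K$. The sum of $|U|-2$ over these $f_1+f_2$ cells $U$ is thus at most $2K$. So the cells of size at least three have total size at most $6K$.

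A \emph{pair} is a cell of $M_1$ of size two. A \emph{link} is a cell of $M_2$ of size two whose elements both lie in pairs. At most $12K$ elements of $H$ lie in no link. Viewed as edges, the pairs and links form disjoint alternating paths and even cycles, possibly of length two. The sum of $x$ on each of these edges is $1$. We can therefore label their elements \emph{light} or \emph{heavy}, so that each pair and each link has one of each kind, and $x_u\geq1/2$ for every heavy $u$.

\emph{Step 2: blocks.} Let $s=\lceil\sqrt{\mu}\rceil$, and call a pair \emph{marked} if it meets $N_+$. A path or cycle with at most $2s$ marked pairs forms one \emph{block}. Every other one is cut at some of its links into blocks of consecutive pairs, each having between $s$ and $2s$ marked pairs. A block touches at most two cut links.

Give each block a variable $\theta\in[0,1]$. Assign $\theta$ to its light elements and $1-\theta$ to its heavy ones, and keep the coordinates of $x$ outside the blocks. All vectors of this form lie in $\mathcal{P}(M_1)$, and $x$ is one of them. In the space of the block variables, take a vertex that minimizes $b\cdot y$ subject to~(\ref{eqs}), and call the resulting vector $x'$. At most $K$ blocks have a fractional $\theta$.

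In a block with $\theta=1$, each marked pair has an element $u\in N_+$ with $x'_u+2x_u\geq1$. Since $x'(N_+)+2x(N_+)\leq3\mu$, at most $3\mu/s$ blocks with $\theta=1$ touch a cut link.

Call a link \emph{good} if $x'$ sums to $1$ on it and it has no element of $N_+$ that is fractional in $x'$. A link violating the first condition is a cut link touching a block with $\theta\neq0$, so there are at most $2(3\mu/s+K)$ such links. At most $4sK$ links violate the second condition. Hence the set $D$ of elements of $H$ lying in no good link satisfies
\[
|D|\leq12K+4(3\mu/s+K)+8sK\leq44K\sqrt{\mu}.
\]

\emph{Step 3: iterative relaxation.} Let $H'$ be the set of fractional elements of $x'$. Divide it into the following \emph{parts}: the good links inside $H'$, the sets $H'\cap N_j$ for $j=1,\dots,q$, the rest of $H'\cap N_0$, and the rest of $H'$. A good link inside $H'$ avoids $N_+$, and every link lies inside or outside $N_0$. As $x'(N)$ and all $x'(N_j)$ are integers, $x'$ has an integer sum on every part.

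Put $y^{J+1}=x'$. For $i=J,J-1,\dots,0$, let $y^i$ be a vertex that minimizes $b\cdot y$ over the points $y\in\mathcal{P}(M_1)$ which agree with $y^{i+1}$ on its integer coordinates, have the same sums on the parts as $x'$, and satisfy $a^j\cdot y=a^j\cdot x$ for $1\leq j\leq i$. The point $y^{i+1}$ is feasible here, so the cost never increases. For $i=0$ the feasible set is a face of the intersection of $\mathcal{P}(M_1)$ with the base polytope of a partition matroid. So $y^0$ is the incidence vector of a basis $B$ of $M_1$, and (i) holds.

Let $i\geq1$, and let $y^i$ have $f$ fractional coordinates, $f_+$ of them in $N_+$. They lie in at most $f/2$ cells of $M_1$ at $y^i$, and in at most $q+(f-f_+)/2$ parts. Since $y^i$ is a vertex,
\[
f\leq f/2+q+(f-f_+)/2+i,\qquad\text{that is,}\qquad f_+\leq2(q+i).
\]
The vector $y^0-y^i$ has at most $f_+$ nonzero entries in $N_+$, all in $[-1,1]$, and it sums to zero on each $N_j$. Together with $a^i\cdot y^i=a^i\cdot x$, this proves (ii).

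Finally, $y^0$ agrees with $x$ outside $H$, and $B$ has exactly one element of each good link. So $B\setminus D$ meets each cell of $M_2$ at $x$ in an independent set of its minor. This proves (iii).
\end{proof}

We next approximate $\sigma$ by a maximum of few linear functions. Assume that $l\geq1$, $L\geq1$ and, after scaling, that all costs are integers. Let $\delta\in(0,1/100]$ be rational, and let $R$ be an integer with
\begin{equation}
\max\{1,\OPT\}\leq R\leq\max\{1,2\,\OPT\}.
\label{guessR}
\end{equation}
Put $\tau_i=2R(1+\delta)^{1-i}$ for $i\geq1$. Let $J$ and $J'$ be the smallest indices with $\tau_J\leq\delta R/l$ and $\tau_{J'}\leq\delta R/m$. Then $J\leq J'$, $J=O(\delta^{-1}\log(l/\delta))$ and $J'=O(\delta^{-1}\log(m/\delta))$. Round each $c_e$ and $d_e$ down to the set $\Lambda=\{0,\tau_1,\dots,\tau_{J'}\}$, and denote the results by $\hat c_e$ and $\hat d_e$. These define the scenario costs $\hat c^S$.

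For $v\in\Rset^E_{\geq0}$, $|Z|=L+h$ and $t\geq0$, let
\[
\varphi(v,Z,t)=\sum_{e\in Z}\min\{v_e,t\}-ht .
\]
This function of $t$ is concave, vanishes at $0$ and has slope at least $-h$. Its maximum is $v(Z)-\tp_h(v,Z)$, attained at the $(h+1)$st largest value of $v$ on $Z$. In particular, $\sigma(Z)$ can be computed in polynomial time: try each $t\in\{c_e,c_e+d_e:e\in Z\}$ and choose $S$ greedily. Define
\[
\hat\sigma(Z)=\max_{1\leq i\leq J}\ \max_{|S|\leq l}\ \varphi(\hat c^S,Z,\tau_i).
\]

\begin{lem}
\label{lgrid}
We have $\hat\sigma(Z)\leq\sigma(Z)$. If $\hat\sigma(Z)\leq3R/2$, then $\sigma(Z)\leq\hat\sigma(Z)+6\delta R$.
\end{lem}
\begin{proof}
The first claim follows from $\hat c^S\leq c^S$. For the second, fix $S$. If $\tau_i\leq t\leq(1+\delta)\tau_i$ for some $i\leq J$, then concavity gives $\varphi(\hat c^S,Z,t)\leq(t/\tau_i)\varphi(\hat c^S,Z,\tau_i)$. If $t<\tau_J$, then $\varphi(\hat c^S,Z,t)\leq\varphi(\hat c^S,Z,\tau_J)+h\tau_J$. Hence
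\[
\varphi(\hat c^S,Z,t)\leq\hat\sigma(Z)+2\delta R\leq2R\quad\text{for all }t\in[0,\tau_1].
\]
For such $t$ we also have $\min\{c^S_e,t\}\leq\min\{(1+\delta)\hat c^S_e,t\}+2\delta R/m$. Therefore
\[
\varphi(c^S,Z,t)\leq(1+\delta)\,\varphi\Big(\hat c^S,Z,\frac{t}{1+\delta}\Big)+2\delta R\leq\hat\sigma(Z)+6\delta R<2R .
\]
If $h+1$ edges of $Z$ had $c^S_e>\tau_1$, we would get $\varphi(c^S,Z,\tau_1)\geq\tau_1=2R$. So the maximum of $\varphi(c^S,Z,\cdot)$ is attained in $[0,\tau_1]$, and the claim follows.
\end{proof}

We remove the maximum over $S$ by the dualization of Bertsimas and Sim~\cite{BS03}. Write $z^+=\max\{z,0\}$, and for $\pi\in\Rset^J_{\geq0}$ put
\[
w^i_e=\min\{\hat d_e,(\tau_i-\hat c_e)^+\},\qquad
\alpha^i_e=\min\{\hat c_e,\tau_i\}+(w^i_e-\pi_i)^+,\qquad
\beta_i=l\pi_i-h\tau_i .
\]
Adding an edge $e\in Z$ to $S$ raises $\varphi(\hat c^S,Z,\tau_i)$ by $w^i_e$. Consequently
\begin{equation}
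\hat\sigma(Z)\leq\max_{1\leq i\leq J}\big(\beta_i+\alpha^i(Z)\big).
\label{dual}
\end{equation}
Equality holds if each $\pi_i$ is the $l$th largest value of $w^i$ on $Z$, taken to be $0$ when $|Z|<l$. Let $\pi^*$ be this vector for $Z=Z^*$. Given $\pi$, we call an edge $e$ \emph{active} if $\alpha^i_e\neq\hat c_e$ for some $i$. The next lemma counts monotone sequences, as is done for ordered objectives in~\cite{CS19}.

\begin{lem}
\label{lpi}
One can list a set $\Pi\subseteq\Qset^J_{\geq0}$ of at most $4^{J+J'}$ vectors that contains $\pi^*$. For $\pi=\pi^*$, the set $Z^*$ has at most $\mu=l(J+1+2/\delta)$ active edges.
\end{lem}
\begin{proof}
Each function $t\mapsto\min\{\hat d_e,(t-\hat c_e)^+\}$ is nondecreasing and $1$-Lipschitz, and so is the $l$th largest of these functions. Hence both $\pi^*_i$ and $\tau_i-\pi^*_i$ are nonincreasing in $i$. They lie in $[0,\tau_1]$, and for each $i$ at least one of them belongs to $\Lambda$. Round $\pi^*_i$ up to $\lambda_i\in\Lambda$, and round $\tau_i-\pi^*_i$ down to $\lambda'_i\in\Lambda$. Then $\pi^*_i=\min\{\lambda_i,\tau_i-\lambda'_i\}$. The sequences $\lambda$ and $\lambda'$ are nonincreasing, so there are at most $2^{J+J'}$ choices for each. We let $\Pi$ consist of the nonnegative vectors obtained from all these choices.

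An active edge has $w^i_e>\pi^*_i$ for some $i$, or $\hat c_e>\tau_J$. At most $lJ$ edges of $Z^*$ are of the first kind. By Lemma~\ref{llow}, the $L$ nominally cheapest edges of $Z^*$ cost at most $\sigma(Z^*)\leq R$ in total. Since $\tau_J\geq\delta R/(2l)$, at most $h+2l/\delta$ edges of $Z^*$ are of the second kind.
\end{proof}

Fix $\pi\in\Pi$. Put two active edges in the same \emph{class} if they agree in both $\max\{\hat c_e,\delta^8R\}$ and $\max\{\hat d_e,\delta^8R\}$. The number $q$ of classes is at most some $q_0=O(\delta^{-2}\log^2(1/\delta))$, which depends on $\delta$ only. Observe that
\[
\alpha^i_e=\max\big\{\min\{\hat c_e,\tau_i\},\ \min\{\hat c_e+\hat d_e,\tau_i\}-\pi_i\big\}\in[0,\tau_i].
\]
So $\alpha^i$ varies on a class by at most $\omega_i=\min\{\tau_i,2\delta^8R\}$. Bounding this minimum by the geometric mean, we get
\begin{equation}
2(q+i)\omega_i\leq4\delta^4R\,(q_0+i)(1+\delta)^{(1-i)/2}=O\big(\delta^2\log^2(1/\delta)\big)R\leq\delta R
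\label{err}
\end{equation}
for all $i$, provided that $\delta$ is below an absolute constant. Next, let $g=\lfloor44(q_0+J+1)\sqrt{\mu}\rfloor$, so that $g=O(\delta^{-5/2}\sqrt{l}\,\log^{5/2}(l/\delta))$. If $l\geq\delta^{-8}$, then $g/(\delta l)=O(l^{-1/16}\log^{5/2}l)$. Thus, again for $\delta$ below an absolute constant,
\begin{equation}
g\leq\delta l\quad\text{whenever }l\geq\delta^{-8}.
\label{defect}
\end{equation}
Fix a rational $\delta_0\leq1/100$ such that (\ref{err}) and (\ref{defect}) hold for all $\delta\leq\delta_0$.

Let $M_1,M_2$ be the matroids from Section~\ref{sfix}. Let $N_0$ be the set of $X$-copies, and let $N_1,\dots,N_q$ be the sets of $Z$-copies of the classes. Put $b_{e^X}=C_e$ and $b_{e^W}=c_e$. For an active edge put $b_{e^Z}=C_e$ and $a^i_{e^Z}=\alpha^i_e$. For an inactive edge put $b_{e^Z}=C_e+\hat c_e$. All other entries of $a^i$ are zero. For a basis $B$ of $M_1$ and its triple~(\ref{triple}) we then have
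\begin{equation}
b(B)+a^i(B)=C(X)+c(W)+\alpha^i(Z).
\label{cost}
\end{equation}
Given integers $n_1,\dots,n_q$, consider the linear program
\begin{equation}
\begin{array}{lll}
\min&\xi\\
\text{s.t.}&b\cdot x+a^i\cdot x+\beta_i\leq\xi,&i=1,\dots,J,\\
&x(N_j)=n_j,&j=1,\dots,q,\\
&x\in\mathcal{P}(M_1)\cap\mathcal{P}(M_2).
\end{array}
\label{lp}
\end{equation}

\begin{algorithm}
\begin{small}
$\delta\leftarrow\min\{\delta_0,\epsilon/15\}$\;
\lIf{$L=0$}{\Return{a minimum spanning tree for $C$}}
\lIf{$2(m-l)\leq k$}{\Return{the tree from Lemma~\ref{ltop}}}
\lIf{$l<\delta^{-8}$}{\Return{the tree found by Algorithm~\ref{afix}}}
\ForEach{$R\in\{1,2,4,\dots\}$ with $R\leq1+2(C(E)+c(E)+d(E))$, and each $\pi\in\Pi$}{
\ForEach{$(n_1,\dots,n_q)\in\{0,\dots,m\}^q$ with $n_1+\dots+n_q\leq\mu$ for which (\ref{lp}) is feasible}{
solve (\ref{lp}), round its solution to a basis $B$ by Lemma~\ref{lround}, and record the triple (\ref{triple})\;
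}
}
\Return{the tree $X$ of a recorded triple with the smallest $\Psi$}
\caption{RR~ST with an arbitrary budget}
\label{aarb}
\end{small}
\end{algorithm}

Algorithm~\ref{aarb} combines these steps and gives our main result.

\begin{thm}
\label{tmain}
For every fixed rational $\epsilon\in(0,1]$, Algorithm~\ref{aarb} runs in polynomial time and returns a tree $X$ with
\[
F(X)\leq(1+\epsilon)\OPT+A_{\min\{k,\,2l,\,2(m-l)\}}\leq(2+\epsilon)\OPT .
\]
If $l\in\{0,m\}$, then $X$ is optimal.
\end{thm}
\begin{proof}
If $L=0$, the second stage does not depend on $X$, and the returned tree is optimal. If $2(m-l)\leq k$, then $l\geq m/2$ and $m-l\leq\min\{k,2l,2(m-l)\}$, so Lemma~\ref{ltop} gives the bound, and optimality for $l=m$. In the remaining cases $\min\{k,2l,2(m-l)\}=p$. If $l<\delta^{-8}$, which includes $l=0$, we use Theorem~\ref{tfix}.

Let $l\geq\delta^{-8}$. For each $R$ there are at most $(m/\delta)^{O(1/\delta)}(m+1)^{q_0}$ iterations, so the running time is polynomial. Every rounded basis $B$ has exactly $x(N_0)=k-h$ of the $X$-copies. Hence $|Z|=L+h$, and $B$ has $r$ elements outside $N_0$. By Lemma~\ref{lround}(iii), every recorded triple is a plan with defect $g$.

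Consider the iteration in which $R$ satisfies~(\ref{guessR}), $\pi=\pi^*$, and $n_j$ is the number of edges of $Z^*$ in the $j$th class. It is among those tried, by Lemma~\ref{lpi}. The plan $(X^*,Z^*,W^*)$ gives a feasible solution of~(\ref{lp}) of value $C(X^*)+c(W^*)+\hat\sigma(Z^*)$, which is at most $\OPT$ by Lemmas~\ref{llow} and~\ref{lgrid}. By Lemma~\ref{lround}(i),(ii) and (\ref{dual}), (\ref{err}), (\ref{cost}), the recorded triple satisfies
\[
C(X)+c(W)+\hat\sigma(Z)\leq\OPT+\delta R\leq3R/2 .
\]
Lemma~\ref{lgrid} now gives $\Psi(X,Z,W)\leq\OPT+7\delta R$. If $\OPT\geq1$, this is at most $(1+14\delta)\OPT$. If $\OPT=0$, it is less than $1$, so $\Psi(X,Z,W)=0$ by integrality.

The returned tree thus belongs to a plan with defect $g$ and $\Psi\leq(1+14\delta)\OPT$. Since $A_j/j$ is nonincreasing, (\ref{defect}) implies $A_{\min\{k,2l+g\}}\leq(1+\delta)A_p\leq A_p+\delta\,\OPT$. Lemma~\ref{lup} yields $F(X)\leq(1+15\delta)\OPT+A_p$.
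\end{proof}

\section{Hardness of the robust recoverable spanning tree problem}
\label{shard}

In this section the budget is prescribed as a function $l(m)$ of the number of edges, computable in time polynomial in $m$. Conditions on $l(m)$ are required for large $m$ only, so constant budgets are included. The \emph{type} of an edge $e$ is the triple $(C_e,c_e,d_e)$.

\begin{thm}
\label{tgap}
Let $1\leq l(m)\leq m^{1-\zeta}$ for a constant $\zeta>0$. For RR~ST with budget $l(m)$ it is NP-hard to distinguish $\OPT\leq1$ from $\OPT\geq2$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial algorithm has a ratio smaller than $2$.
\end{thm}
\begin{proof}
We reduce from the directed Hamiltonian $s$--$t$ path problem~\cite{GJ79}. Let the digraph have $\nu\geq2$ vertices, no loops, no arc entering $s$ and no arc leaving $t$. We first build an instance for a given $l\geq1$.

Create a \emph{terminal} $v^+$ for each $v\neq t$ and a terminal $v^-$ for each $v\neq s$. Create one \emph{hub} for each vertex $v$, and $l-1$ private hubs for each terminal. The edges are as follows.
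\begin{itemize}
\item \emph{Fragile} edges, of type $(0,0,2)$, join each terminal $v^\pm$ to the hub of $v$ and to its private hubs.
\item \emph{Arc} edges, of type $(0,1,0)$, join $u^+$ to $v^-$ for each arc $(u,v)$.
\item \emph{Safe} edges, of type $(2,0,0)$, form a path through all the hubs.
\end{itemize}
The $f=l(2\nu-2)$ fragile edges form a spanning forest with one component for each vertex of the digraph. Put $k=\nu+l-2$, so that $L=f-l+1$.

Suppose that there is a Hamiltonian path. Let $X$ consist of its arc edges and all the fragile edges. Then $X$ is a spanning tree, $C(X)=0$, and every terminal meets an arc edge of $X$. It suffices to consider a scenario $S$ of exactly $l$ fragile edges. Keep the other $f-l$ fragile edges and one arc edge of $X$. If $S$ consists of all the fragile edges at one terminal, keep the arc edge at that terminal. The $L$ kept edges and the safe edges connect the graph, so $F(X)\leq1$.

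Conversely, let $F(X)<2$. Then $X$ has no safe edge, and in each scenario some $Y\in\Phi^k_X$ has cost at most $1$. So $X$ has at least $L-1=f-l$ edges of cost zero in every scenario. If $X$ had $f'<f$ fragile edges, a scenario could leave only $(f'-l)^+<f-l$ of them at cost zero. Hence $X$ has all the fragile edges and $\nu-1$ arc edges, whose arcs form a spanning tree when directions are ignored.

Let $S$ consist of the $l$ fragile edges at a terminal. The tree $Y$ must reach this terminal by an arc edge, which is then its only edge of positive cost. As $X$ has just $L-1$ edges of cost zero, this arc edge lies in $X$. So the $\nu-1$ arc edges of $X$ cover all $2\nu-2$ terminals, each exactly once. Their arcs therefore form a Hamiltonian $s$--$t$ path, which can be read off from $X$.

The instance has at most $4l\nu+\nu^2$ edges. Choose a polynomially large $m\geq(5\nu^2)^{1/\zeta}$, build the instance for $l=l(m)$, and pad it to $m$ edges with edges of type $(2,2,0)$. These edges do not affect either argument.
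\end{proof}

The next result shows that $0$ and $m$ are the only budgets for which exact solution is tractable.

\begin{thm}
\label{tdich}
If $0<l(m)<m$, then RR~ST with budget $l(m)$ is strongly NP-hard.
\end{thm}
\begin{proof}
Theorem~\ref{tgap} covers $l=1$. For $l=m-1$ we reduce from $3$-colouring~\cite{GJ79}. Let $G_0$ have $\nu\geq3$ vertices and at least one edge. Join every two of its vertices by a \emph{permanent} edge of type $(1,0,7)$ and a \emph{temporary} edge of type $(0,2,7)$. Turn each edge of $G_0$ into a \emph{test} edge of type $(\nu,6,1)$. Put $k=2$. It suffices to consider the scenarios $E\setminus\{e\}$. We claim that $G_0$ is $3$-colourable if and only if some $X$ has
\begin{equation}
F(X)\leq7(\nu-1)+\nu-4 .
\label{col}
\end{equation}

Take a colouring with three nonempty classes. Let $X$ consist of a tree of permanent edges on each class and two temporary edges, so $C(X)=\nu-3$. If $e$ is a test edge, replace the temporary edges by $e$ and a permanent edge, at cost $7(\nu-1)-1$. Otherwise take a spanning tree in $X\cup\{e\}$ that contains $e$. It costs at most $7(\nu-2)+6=7(\nu-1)-1$. So (\ref{col}) holds.

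Conversely, assume~(\ref{col}) and let $e$ be a test edge. Under $E\setminus\{e\}$, a tree with $i$ temporary edges costs $7(\nu-1)+2i-1$ if it contains $e$, and one more otherwise. Hence $C(X)\leq\nu-3$, so $X$ has no test edge and has $j\geq2$ temporary edges. Every recovery keeps at least $j-2$ of them, which gives $F(X)\geq7(\nu-1)+\nu+j-6$. Thus $j=2$, and the best recovery contains $e$ and no temporary edge. It then contains all $\nu-3$ permanent edges of $X$. These form a forest with three components, and $e$ joins two different ones. As $e$ was arbitrary, the components give a colouring.

For a general budget we use two kinds of padding, both with $k$ unchanged. Let $\Delta=1+C(E)+c(E)+d(E)$ in the unpadded instance. Adding a parallel edge of type $(\Delta,\Delta,0)$ does not change $\OPT$. Adding $j$ pendant edges of type $(0,0,\Delta)$ and raising the budget by $j$ increases $\OPT$ by $j\Delta$, because a worst scenario contains all these edges.

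Given an instance of an NP-complete problem, build two equivalent instances of the decision version of RR~ST: one with $m_1$ edges and budget $1$, and one with $m_2$ edges and budget $m_2-1$. Let $m=m_1+m_2$. If $m-l(m)\geq m_1-1$, the first can be padded to $m$ edges and budget $l(m)$. Otherwise $l(m)\geq m_2-1$, and the second can.
\end{proof}

Finally, we show that both error terms in Theorem~\ref{tmain} are needed.

\begin{thm}
\label{tterms}
\begin{itemize}
\item[(i)] RR~ST is strongly NP-hard even if $k=1$, $l=2$ and $A_j=0$ for all $j$.
\item[(ii)] Let $l\geq1$ be fixed. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial algorithm always returns a tree $X$ with $F(X)\leq1.1\,\OPT+A_{\lfloor l/3\rfloor}$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Given $\nu\geq2$ finite families of intervals, it is NP-complete to decide whether one interval can be chosen from each family so that the chosen intervals are pairwise disjoint~\cite{NH82}. Only the intersection pattern matters, so we may take closed intervals with endpoints in $\{1,\dots,U\}$, where $U$ is polynomially bounded. On the vertices $0,\dots,\nu$, join $i-1$ to $i$ by an edge of type $(U-a,a,b+U)$ for each interval $[a,b]$ of the $i$th family, and by a \emph{free} edge of type $((\nu+1)U,0,0)$. The free edges form a spanning tree, so all $A_j$ vanish.

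A tree $X$ with a free edge has $F(X)\geq(\nu+1)U$. For any other $X$, the best recovery replaces its most expensive edge by a free one, so
\[
F(X)=\nu U+\max_{S\subseteq X,\,|S|\leq2}\Big(d(S)-\max_{e\in X}c^S_e\Big).
\]
The expression in parentheses is nonpositive for $|S|\leq1$. If $S$ corresponds to $[a,b]$ and $[a',b']$, it equals $U+\min\{b-a',b'-a\}$. This is less than $U$ exactly when the two intervals are disjoint. So $\OPT<(\nu+1)U$ if and only if a disjoint choice exists.

(ii) Take $l$ copies of the unpadded graph built for budget $1$ in the proof of Theorem~\ref{tgap}, and glue them at one hub. Change the type of the safe edges to $(2l,0,0)$, and add an edge of type $(2l,1,0)$ parallel to each fragile edge. Then $A_j\leq j$ for all $j$. Let $f\geq2l$ be the total number of fragile edges, and choose $k$ so that $L=f$.

If there is a Hamiltonian path, choose $X$ in each copy as before. For a scenario $S$ of $l$ fragile edges, keep the other fragile edges and $l$ arc edges of $X$, including those at the terminals met by $S$. With the safe edges, they connect everything except the kept arc edges that have both ends met by $S$. There are at most $l/2$ of those, and each can be attached at cost $1$. So $\OPT\leq3l/2$, and the algorithm returns a tree with $F(X)\leq1.65\,l+l/3<2l$.

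Suppose now that there is no Hamiltonian path. We show that $F(X)\geq2l$ for every $X$. We may assume that $X$ has only fragile and arc edges. Let it miss $j$ fragile edges, and put $j'=\min\{j,l\}$. In at least $l-j'$ copies $X$ has all the fragile edges, and hence leaves some terminal without an arc edge. Choose $l-j'$ such terminals in distinct copies. Let $S$ consist of $\min\{l,f-j\}$ fragile edges of $X$, including those at the chosen terminals. Then $X$ has $(f-j-l)^+\leq f-l-j'$ edges of cost zero. So each $Y\in\Phi^k_X$ contains at least $l+j'$ edges of $X$ of positive cost. Each chosen terminal adds one more unit, since $Y$ reaches it by an edge of cost $1$ outside $X$ or by its fragile edge of cost $2$. Thus $F(X)\geq2l$.

For fixed $l$, the value $F(X)$ is computable in polynomial time by one weighted matroid intersection per scenario. So the algorithm would decide whether a Hamiltonian path exists.
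\end{proof}

\section{Robust recoverable matroid basis problem}
\label{smat}

Let $M$ be a matroid of rank $r$ on a set $E$ of $m$ elements, with a polynomial time independence test. The \emph{robust recoverable matroid basis} problem (RR~MB) arises when $\Phi$ is the family of bases of $M$. In the definition of $A_j$, the set $T_S$ is then a minimum basis for $c^S$.

Sections~\ref{sfix} and~\ref{sarb} use the graph only through the augmentation property, inequality~(\ref{gale}) and the matroids $M_1,M_2$. The first two hold in every matroid. Each of $M_1,M_2$ becomes the direct sum of a uniform matroid and the matroid obtained from $M$ by replacing every element with two parallel copies, so independence can be tested in both. Lemma~\ref{lround} was proved for arbitrary matroids. The proofs therefore apply with ``basis'' in place of ``spanning tree'' and ``independent set'' in place of ``forest''. The lower bounds carry over because graphic matroids are a special case.

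\begin{thm}
Theorems~\ref{tfix} and~\ref{tmain} hold for RR~MB. In particular, RR~MB is approximable within $2$ for every fixed $l$, and within $2+\epsilon$ when $l$ is part of the input. For each fixed $l\geq1$, no ratio below $2$ is possible unless $\mathrm{P}=\mathrm{NP}$.
\end{thm}

\section{Conclusions}

The polynomial solvability of RR~ST with interval costs is the extreme case of a bound that holds for every budget and every matroid. Up to a factor $1+\epsilon$, the loss is the cost of at most $\min\{k,2l,2(m-l)\}$ elements of one minimum basis. The resulting approximation threshold is exactly $2$, and it is attained for each fixed positive budget.

Three questions are not settled here. When $l$ is part of the input, we reach every ratio above $2$, but not $2$ itself. In terms of $l$ alone, the least number of extra edges in~(\ref{main}) is located only between $l/3$ and $2l$. Finally, the exponent of the running time of Algorithm~\ref{aarb} grows polynomially in $1/\epsilon$, and we do not know whether it can be made independent of $\epsilon$.

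\end{document}
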